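\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\grad}{\bs\nabla}
\renewcommand{\div}{\grad\cdot}
\newcommand{\curl}{\grad\times}
\newcommand{\ccurl}{\mathbf{curl}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ee}{{\bs\varepsilon}}
\newcommand{\cc}{{\bs\chi}}
\newcommand{\BE}{\bs E}\newcommand{\BH}{\bs H}\newcommand{\BJ}{\bs J}
\newcommand{\BL}{\bs L}\newcommand{\BW}{\bs W}\newcommand{\BX}{\bs X}
\newcommand{\BY}{\bs Y}\newcommand{\BZ}{\bs Z}
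\newcommand{\ba}{{\bs a}}\newcommand{\bb}{{\bs b}}\newcommand{\bc}{{\bs c}}
\newcommand{\be}{\bs e}\newcommand{\ff}{\bs f}\newcommand{\bg}{\bs g}
\newcommand{\bj}{\bs j}\newcommand{\bn}{\bs n}\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}\newcommand{\bw}{\bs w}\newcommand{\bx}{\bs x}
\newcommand{\by}{\bs y}\newcommand{\bz}{\bs z}
\newcommand{\bthe}{\bs\theta}\newcommand{\bphi}{\bs\phi}
\newcommand{\CT}{\mathcal T}\newcommand{\CP}{\mathcal P}\newcommand{\CE}{\mathcal E}
\newcommand{\BCP}{\bs{\mathcal P}}
\newcommand{\tK}{{\widetilde K}}\newcommand{\tF}{{\widetilde F}}
\newcommand{\gba}{\gamma_{\rm ba}}

\title[Frequency- and degree-robust estimates for Maxwell's equations]
{Frequency- and degree-robust a posteriori error estimates for finite element
discretizations of Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an {\it a posteriori} error estimator for N\'ed\'elec discretizations of
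time-harmonic Maxwell's equations whose local efficiency constant is independent of the
frequency $\omega$, the mesh size $h$ and the polynomial degree $p$, with no relation assumed
between the three. Earlier bounds deteriorate as the number of wavelengths per element grows.
The estimator is obtained from patch problems with $O(p^3)$ unknowns at every frequency, and
it applies to complex coefficients and to Lipschitz polyhedra of any topology. Its reliability
constant is at most $1+3\gba$, where $\gba$ is the approximation factor, and this order is
optimal. We also determine the worst-case efficiency constant of the explicit residual
estimator of Chaumont-Frelet and Vega. It is of order $p+\omega h/(pc)$, where $c$ is the
wavespeed, while the known bound was $p^{3/2}(1+\omega h/(pc))$. The main tool is a family of
commuting projections on mesh patches that are bounded in $L^2$ uniformly in the degree.
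\end{abstract}

\maketitle

\section{Introduction}

High-order finite elements are a method of choice for electromagnetic waves, because they
remain accurate on elements that span several wavelengths. They are often combined with
adaptive refinement, which starts from meshes that may not resolve the wave at all. One
therefore wants an error estimator that is reliable (it bounds the global error from above) and
efficient (it bounds the local error from below), with constants that are under control for
every frequency, mesh size and polynomial degree.

We study this question for the problem
\begin{equation}
\label{eq_maxwell}
-\omega^2\ee\BE+\curl(\cc\curl\BE)=i\omega\BJ \ \text{ in }\Omega,
\qquad
\BE\times\bn=\bs 0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\mathbb R^3$ is a Lipschitz polyhedron, $\omega>0$, and $\ee$ and
$\cc=\bs\mu^{-1}$ are complex tensors. Let $\BE_h$ be a N\'ed\'elec approximation of degree $p$,
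and let $\en{\cdot}$ be the energy norm. For an explicit residual estimator $\eta^{\rm res}$,
Chaumont-Frelet and Vega \cite{CFV} proved that, up to data oscillation,
\begin{equation}
\label{eq_intro_CFV}
\en{\BE-\BE_h}_\Omega\le C(1+\gba)\eta^{\rm res},
\qquad
\eta^{\rm res}_K\le Cp^{3/2}\left(1+\frac{\omega h_K}{pc_\tK}\right)\en{\BE-\BE_h}_\tK .
\end{equation}
Here $\tK$ is the patch around the element $K$, $c_\tK$ is the local wavespeed, and the
approximation factor $\gba$ (Section \ref{sec_gba}) measures how well adjoint solutions are
approximated by the finite element space.

For the Helmholtz equation, estimates like \eqref{eq_intro_CFV} go back to \cite{DS}, and the
factor $p^{3/2}$ comes from the weighted inverse inequalities of \cite{MW}. Equilibrated
estimators avoid such factors, as shown in \cite{BPS} for the Poisson problem, in \cite{CFEV}
for the Helmholtz equation and in \cite{CFVo} for magnetostatics; see also \cite{Li}. The best
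result we know for \eqref{eq_maxwell} is due to Chaumont-Frelet \cite{CF}. For real
coefficients, his equilibrated estimator has reliability constant $(1+2\gba+3\gba^2)^{1/2}$ and
efficiency constant $C(1+\omega h_K/c_\tK)$. The latter is bounded only when the number of
\emph{elements} per wavelength is bounded below. With a fixed number of unknowns per wavelength,
it grows like $p$. A similar obstacle is met for coercive singularly perturbed problems, where
the efficiency bounds of \cite{AB,MWi,SV,Ve} are uniform in the perturbation parameter but not
in $p$.

In this work, we remove both dependencies at once. We construct an estimator $\eta$ from patch
problems with $O(p^3)$ unknowns, and prove in Theorems \ref{thm_rel} and \ref{thm_eff} that
\begin{subequations}
\label{eq_intro}
\begin{align}
\label{eq_intro_rel}
\en{\BE-\BE_h}_\Omega&\le(1+3\gba)(\eta+\osc_\Omega),
\\
\label{eq_intro_eff}
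\eta_K&\le C\left(\en{\BE-\BE_h}_\tK+\osc_\tK\right)
\end{align}
\end{subequations}
for all $\omega>0$, all meshes and all $p\ge1$. The constant $C$ depends only on the
shape-regularity of the mesh and on the local contrast of the coefficients. The frequency thus
enters only through $\gba$, and Theorem \ref{thm_sharp_rel} shows that this is unavoidable for
any estimator that is dominated by the dual norm of the residual. For the explicit estimator of
\cite{CFV}, we prove in Theorem \ref{thm_res} that, up to data oscillation,
\begin{equation}
\label{eq_intro_res}
\eta_K^{\rm res}\le C\left(p+\frac{\omega h_K}{pc_\tK}\right)\en{\BE-\BE_h}_\tK ,
\end{equation}
and in Theorem \ref{thm_sharp_res} that this order is attained for all $p$ and $\omega$. In
particular, a new estimator is needed to reach \eqref{eq_intro_eff}.

As in \cite{CF}, our estimator is a Prager--Synge functional evaluated at a reconstructed
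magnetic field. What differs is the reconstruction and its analysis. Robustness in $\omega$
requires a discrete field that approximates the magnetic field and its curl simultaneously, with
an arbitrary weight between the two. To obtain it, we split each tetrahedron into four
hexahedra and build commuting projections that are bounded in $L^2$ uniformly in the degree. We
follow the smoothed projection method of Sch\"oberl and of Christiansen and Winther
\cite{CW,Sc}, whose constants depend on the degree, and combine it with a new one-dimensional
projection. When $\omega h_K/c_\tK$ exceeds a threshold of order $p^2$, we add boundary-layer
functions, an idea from \cite{AB,Ve}. Finally, the patch solutions are glued by a variant of
the collating formula of the \v Cech--de Rham complex \cite{BT}.

Section \ref{sec_settings} fixes the notation, and Section \ref{sec_patch} contains the
approximation results on patches. We prove \eqref{eq_intro} and \eqref{eq_intro_res} in Section
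\ref{sec_apost}, and their sharpness in Section \ref{sec_sharp}. Section \ref{sec_conclusion}
concludes.

\section{Settings}
\label{sec_settings}

\subsection{Domain and coefficients}

The domain $\Omega$ is a bounded polyhedron whose boundary is locally a Lipschitz graph. Its
topology is arbitrary. The tensors $\ee$ and $\cc$ are complex symmetric and constant on each
mesh element, and their real parts $\ee_{\rm r}$ and $\cc_{\rm r}$ are positive definite. For
$\bphi\in\{\ee,\cc\}$ and $D\subset\Omega$, $\phi_{D,\min}$ is the smallest eigenvalue of
$\bphi_{\rm r}$ over $D$, and $\phi_{D,\max}$ is the largest operator norm of $\bphi$ over $D$.
The local wavespeed is $c_D:=(\chi_{D,\min}/\varepsilon_{D,\max})^{1/2}$.

\subsection{Functional spaces}

Functions are complex-valued. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the $L^2$ inner
product and norm on a set $D$ of any dimension, omitting $D$ when it is clear, and
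$\|\bv\|_{\bphi,D}^2:=\Re(\bphi\bv,\bv)_D$. A subscript $0$ on $H^1(D)$, $\BH(\ccurl,D)$ or
$\BH(\ddiv,D)$ means that the natural trace vanishes on all of $\partial D$. Such functions are
extended by zero. The energy norm, and the dual norm of an antilinear functional $R$, are
\[
\en{\bv}_D^2:=\omega^2\|\bv\|_{\ee,D}^2+\|\curl\bv\|_{\cc,D}^2,
\qquad
\|R\|_{*,D}:=\sup_{\bv\in\BH_0(\ccurl,D),\ \en{\bv}_D=1}|R(\bv)|.
\]
In Section \ref{sec_patch} we use differential forms \cite{AFW}. The derivative $d$ of a
$k$-form is the gradient, curl or divergence for $k=0,1,2$, and $\tr_\sigma$ is the pullback to
a cell $\sigma$. On a face, this is the tangential trace for $k=1$ and the normal trace for $k=2$.

\subsection{Variational formulation}

For $\BJ\in\BL^2(\Omega)$, the field $\BE\in\BH_0(\ccurl,\Omega)$ solves
\[
b(\BE,\bv):=-\omega^2(\ee\BE,\bv)+(\cc\curl\BE,\curl\bv)=i\omega(\BJ,\bv)
\qquad\forall\bv\in\BH_0(\ccurl,\Omega).
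\]

\subsection{Computational mesh}

Let $\CT_h$ be a conforming tetrahedral mesh of $\Omega$. The diameter of a set $D$ is $h_D$,
and $\beta$ is the largest ratio between the diameter and the inradius of an element. The
elements touching $K$ cover the open set $\tK$, and the two elements sharing an interior face
$F$ cover $\tF$. Jumps are denoted by $\jmp{\cdot}$, and piecewise derivatives by $\grad_h$ or
$d_h$. The hat function of a vertex $\ba$ is $\psi_\ba$. A \emph{patch} is the open set $D_\ba$
covered by the elements containing a vertex $\ba$, or the open set $D_{\ba\bb}$ covered by those
containing an edge $[\ba,\bb]$.

Every patch is star-shaped with respect to a ball. Indeed, let $\bx_0$ be the vertex, or the
midpoint of the edge. If a boundary face of the patch does not contain $\bx_0$, its inner
half-space contains a neighborhood of $\bx_0$. The other boundary faces lie on $\partial\Omega$,
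so their inner half-spaces share an open cone with apex $\bx_0$. Any ball contained in all these
half-spaces is suitable. In particular, patches are contractible Lipschitz domains.

For given $\beta$, there are finitely many combinatorial types of patches. We fix one
\emph{reference patch} of unit diameter for each type. Every patch $D$ is the image of a
reference patch under a piecewise affine homeomorphism $\Psi$, with
$|\grad\Psi|\le C(\beta)h_D$ and $|\grad\Psi^{-1}|\le C(\beta)/h_D$. The pullback by $\Psi$
commutes with $d$, preserves the local spaces below, and multiplies the $L^2$ norm of a $k$-form
by a factor comparable to $h_D^{k-3/2}$.

\subsection{Polynomial spaces}
\label{sec_spaces}

We write $\CP_m$ for the polynomials of total degree at most $m$, and $\CP_m(\CT_h)$ and
$\BCP_m(\CT_h)$ for scalar and vector-valued piecewise polynomials. Let
$\BW_h^0\subset\BH_0(\ccurl,\Omega)$ be the lowest-order N\'ed\'elec space. The discretization
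space is any space with
\[
\BW_h^0\subset\BX_h\subset\BCP_p(\CT_h)\cap\BH_0(\ccurl,\Omega),\qquad p\ge1.
\]
This includes both N\'ed\'elec families.

The estimator uses auxiliary spaces on a submesh. Each $K$ is split into the four convex
hexahedra $\{\bx\in K:\psi_\ba(\bx)\ge\psi_\bb(\bx)\ \forall\bb\}$, one for each vertex $\ba$.
If $\lambda_1,\lambda_2,\lambda_3$ are the barycentric coordinates of the other vertices, this
hexahedron is the image of $[0,1]^3$ under the trilinear map given by
$\lambda_1=\xi_1(6-2\xi_2-2\xi_3+\xi_2\xi_3)/12$ and its cyclic permutations. The Jacobian matrix
is strictly diagonally dominant on the closed cube, so the map is a diffeomorphism. The
hexahedra form a conforming mesh, and the two parametrizations of a common face differ by a
symmetry of the square. A \emph{cell} is a vertex, edge, face or hexahedron of this mesh. Since a
patch is a Lipschitz domain, any two of its hexahedra that contain a cell $\sigma$ are joined by
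a chain of hexahedra of the patch through faces containing $\sigma$.

Let $q\ge3$ and let $D$ be a patch. We denote by $Y^k_{\rm b}(D)$ the space of $k$-forms whose
pullback from each hexahedron to the cube reads
\begin{equation}
\label{eq_Y}
\sum_{\alpha\in\{0,1\}^3,\ |\alpha|=k}v_\alpha\,d\xi^\alpha,
\qquad
v_\alpha\in\CP_{q-\alpha_1}\otimes\CP_{q-\alpha_2}\otimes\CP_{q-\alpha_3},
\end{equation}
and by $Y^k(D)$ the subspace with single-valued traces on faces. These are the usual Lagrange,
N\'ed\'elec, Raviart--Thomas and discontinuous spaces on hexahedra, and $dY^k\subset Y^{k+1}$.
Counting degrees shows that
\begin{equation}
\label{eq_inclusion}
\BCP_{q-1}(\CT_h)|_D\subset Y^1_{\rm b}(D),\qquad\BCP_{q-2}(\CT_h)|_D\subset Y^2_{\rm b}(D).
\end{equation}
A \emph{profile} is a Lipschitz function $\ell$ on $[0,1]$ with $\ell(0)=1$ and $\ell(1)=0$.
The space $Y^k(D;\ell)$ is defined like $Y^k(D)$, with each factor $\CP_q$ in \eqref{eq_Y}
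replaced by $\CP_q+\operatorname{span}\{\ell,\ell(1-\cdot)\}$. For $\kappa>0$, we set
$\ell_\kappa(\xi):=\max(1-\kappa\xi,0)$ and
\[
\BY(D,\kappa):=Y^1(D)\ \text{ if }\kappa\le q^2,
\qquad
\BY(D,\kappa):=Y^1(D;\ell_\kappa)\ \text{ if }\kappa>q^2.
\]
Whatever $\kappa$, this space has at most $3q(q+3)^2$ unknowns per hexahedron.

\subsection{Well-posedness and approximation factor}
\label{sec_gba}

As in \cite{CFV}, we assume that for each $\bj\in\BL^2(\Omega)$ there is a unique
$\be^\star(\bj)\in\BH_0(\ccurl,\Omega)$ with $b(\bw,\be^\star(\bj))=\omega(\bw,\ee\bj)$ for all
$\bw\in\BH_0(\ccurl,\Omega)$. As the tensors are symmetric, \eqref{eq_maxwell} is then well posed
too. Let $\bs N$ be the space of curl-free fields in $\BH_0(\ccurl,\Omega)$, and
$\bs N^\ee:=\{\bj\in\BL^2(\Omega):(\ee\bj,\bv)=0\ \forall\bv\in\bs N\}$. The approximation factor is
\[
\gba:=\sup_{\bj\in\bs N^\ee,\ \|\bj\|_{\ee,\Omega}=1}\
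\min_{\bv_h\in\BX_h}\en{\be^\star(\bj)-\bv_h}_\Omega .
\]
It is finite by the closed graph theorem. Since $\div(\ee\bj)=0$ for $\bj\in\bs N^\ee$, it is
no larger than the factor in \eqref{eq_intro_CFV}. Harmonic fields are discarded following
\cite{CF}.

\subsection{Generic constants and inverse inequalities}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\beta$ and on the largest of the
local contrasts $\varepsilon_{\tK,\max}/\varepsilon_{\tK,\min}$ and
$\chi_{\tK,\max}/\chi_{\tK,\min}$, and $A\sim B$ if $A\lesssim B\lesssim A$. For an element, face
or edge $S$, we have the classical inequalities (see e.g.\ \cite{Schwab,SV})
\begin{equation}
\label{eq_inverse}
\|\grad w\|_S\lesssim m^2h_S^{-1}\|w\|_S,
\qquad
\|w\|_{\partial S}\lesssim mh_S^{-1/2}\|w\|_S
\qquad\forall w\in\CP_m,\ m\ge1.
\end{equation}
On squares and cubes, they hold for polynomials of degree $m$ in each variable.

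\section{Polynomial approximation on patches}
\label{sec_patch}

\subsection{Bubble functions}

We replace the usual bubble functions by cutoffs that vary only in a layer of relative width
$\delta\le m^{-2}$. For fixed degree, this idea is due to Verf\"urth \cite{Ve}.

\begin{lemma}[Layer bubbles]
\label{lem_bubble}
Let $m\ge1$ and $0<\delta\le m^{-2}$, and let $D$ be the interior of a union of closed elements.
Let $r\in L^2(D)$, and let $j_F\in\CP_m$ be given on each face $F$ interior to $D$. Assume that
\[
\Big|(r,v)_D+\sum_F(j_F,v)_F\Big|\le A\|\grad v\|_D+B\|v\|_D\qquad\forall v\in H^1_0(D).
\]
Then, for all $r_h\in\CP_m(\CT_h)$ and all elements $K$ of $D$,
\[
\|r\|_K+(\delta h_K)^{-1/2}\sum_{F\subset\partial K,\ F\not\subset\partial D}\|j_F\|_F
\lesssim(\delta h_K)^{-1}A+B+\|r-r_h\|_D .
\]
The same holds for vector-valued functions.
\end{lemma}

\begin{proof}
Let $S$ be an element or a face, with barycentric coordinates $\lambda_i$, and let $w\in\CP_m$.
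We apply the trace inequality in \eqref{eq_inverse} on the simplices $\{\lambda_i>s\}$ and
integrate over $0<s<t\le1/2$. This gives $\|w\|^2_{\{\lambda_i<t\}}\lesssim tm^2\|w\|_S^2$.
Hence, for $t:=c_0\delta$ with $c_0\sim1$ small enough,
\[
\|w\|_S^2\le2(b_Sw,w)_S,\qquad b_S:=\min(1,t^{-1}\min_i\lambda_i).
\]
The function $v:=b_Kr_h\in H^1_0(K)$ satisfies $\|v\|+\delta h_K\|\grad v\|\lesssim\|r_h\|_K$
by \eqref{eq_inverse}. Testing with it bounds $\|r_h\|_K$, and thus $\|r\|_K$, as claimed.

Next, let $F$ be interior to $D$. On each of the two elements containing $F$, number the
coordinates so that $\lambda_0=0$ on $F$, and set
\[
v:=\max(1-\lambda_0/t,0)\,\min(1,t^{-1}\min_{i\ge1}\lambda_i)\,
j_F(\lambda_0+\lambda_1,\lambda_2,\lambda_3),
\]
where $j_F$ is written in the barycentric coordinates of $F$. Then $v\in H^1_0(\tF)$,
$v|_F=b_Fj_F$, and $\|v\|+\delta h_K\|\grad v\|\lesssim(\delta h_K)^{1/2}\|j_F\|_F$ by
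\eqref{eq_inverse} on $F$. Testing with $v$ gives
$\|j_F\|_F\lesssim(\delta h_K)^{-1/2}A+(\delta h_K)^{1/2}(B+\|r\|_\tF)$, and we conclude with the
bound on $r$.
\end{proof}

\subsection{Commuting projections}

We begin on the interval. Instead of discarding the high Legendre modes, we fold them back
across the cutoff.

\begin{lemma}[Projections on the interval]
\label{lem_1d}
There are projections $I^0:H^1(0,1)\to\CP_q$ and $I^1:L^2(0,1)\to\CP_{q-1}$, commuting with the
reflection $\xi\mapsto1-\xi$, such that $(I^0v)'=I^1v'$, $I^0v=v$ at both endpoints, and
\begin{equation}
\label{eq_1d}
\|I^1w\|\lesssim\|w\|,\qquad\|I^0v\|\lesssim\|v\|+q^{-1}(|v(0)|+|v(1)|).
\end{equation}
\end{lemma}

\begin{proof}
We work on $(-1,1)$ with the Legendre polynomials $L_n$. For $w\in L^2$, let
$u_n:=\frac12\int wL_n$, so that $w=\sum(2n+1)u_nL_n$ and $\|w\|^2=2\sum(2n+1)|u_n|^2$. For
$0\le n\le q+1$, let $n^*\in\{q,q+1\}$ have the parity of $n$, and set
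\[
\widetilde u_n:=u_n-(n/n^*)^2u_{2n^*-n},
\qquad
I^1w:=\sum_{n<q}(2n+1)\widetilde u_nL_n .
\]
Note that $\widetilde u_0=u_0$ and $\widetilde u_q=\widetilde u_{q+1}=0$. The map
$n\mapsto2n^*-n$ is injective, preserves parity, and satisfies $2n^*-n\ge\max(n,q)$. Hence $I^1$
is a projection of norm at most $2$ that commutes with the reflection and preserves the mean.
The operator $I^0v(x):=v(-1)+\int_{-1}^xI^1v'$ then has the stated algebraic properties.

To bound it, take $w=v'$ and write $v=\sum v_nL_n$ and $I^0v=\sum_{n\le q}\widetilde v_nL_n$.
Integration by parts and the identity $(2n+1)L_n=(L_{n+1}-L_{n-1})'$ give
\[
v_0=\tfrac12(v(1)+v(-1))-u_1,\qquad v_n=u_{n-1}-u_{n+1}\quad(n\ge1),
\]
and the same relations link $\widetilde v_n$ and $\widetilde u_n$. For $1\le n\le q$, with
$N:=(n+1)^*$ and $l:=2N-n$, we get
\[
\widetilde v_n-v_n=\frac{(n+1)^2}{N^2}u_{l-1}-\frac{(n-1)^2}{N^2}u_{l+1}
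=\frac{(n-1)^2}{N^2}v_l+\frac{4n}{N^2}u_{l-1}.
\]
The indices $l$ are distinct and lie in $[q,2q+1]$. With $U:=\max_{n\le2q+1}|u_n|$, we also have
$|\widetilde v_0-v_0|\le q^{-2}U$. Therefore
\[
\sum_{n\le q}\frac{|\widetilde v_n-v_n|^2}{2n+1}
\lesssim\frac1q\sum_{l=q}^{2q+1}|v_l|^2+\frac{U^2}{q^2}\lesssim\|v\|^2+\frac{U^2}{q^2}.
\]
Finally, $2u_n=[vL_n]_{-1}^1-\int vL_n'$ and $\|L_n'\|^2=n(n+1)$, so that
$U\lesssim|v(1)|+|v(-1)|+q\|v\|$.
\end{proof}

Because the endpoint values carry the weight $q^{-1}$ in \eqref{eq_1d}, smoothing at the scale
$q^{-2}$ suffices to control them. At this scale, polynomials are barely perturbed.

\begin{lemma}[Degree-uniform commuting projections]
\label{lem_proj}
On every patch $D$, there are projections $\Pi^k$ from the square-integrable $k$-forms onto
$Y^k(D)$, $0\le k\le3$, such that $\|\Pi^kv\|_D\lesssim\|v\|_D$, and $d\,\Pi^kv=\Pi^{k+1}dv$
whenever $k\le2$ and $dv\in L^2$. Moreover,
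\begin{equation}
\label{eq_poincare}
\min_{s\in Y^0(D)}\|\bu-\grad s\|_D\lesssim h_D\|\curl\bu\|_D\qquad\forall\bu\in Y^1(D).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $D$ is a reference patch.

\emph{Interpolation.} For a form $w$ that is smooth on each closed hexahedron, define $Iw$ by
applying $I^{\alpha_1}\otimes I^{\alpha_2}\otimes I^{\alpha_3}$ to the coefficient of
$d\xi^\alpha$ in each pullback. Then $I$ is the identity on $Y^k(D)$ and commutes with $d_h$. By
Lemma \ref{lem_1d}, the trace of $Iw$ on a face is obtained by applying the corresponding
two-dimensional operator to the trace of $w$, and this operator commutes with the symmetries of
the square. So $Iw\in Y^k(D)$ if $w$ is smooth on $\overline D$. Using \eqref{eq_1d} in one
variable at a time, we find for any $w$ with single-valued traces that
\begin{equation}
\label{eq_I}
\|Iw\|_D\lesssim\sum_{\sigma}q^{\dim\sigma-3}\|\tr_\sigma w\|_\sigma ,
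\end{equation}
where $\sigma$ runs over the cells of $\overline D$. Each cell lies in an affine subspace $P$ of
the same dimension. The trace theorem for $H^2(\mathbb R^3)$, rescaled by $q^{-2}$, gives
\begin{equation}
\label{eq_trace}
q^{\dim P-3}\|w\|_P\lesssim\|w\|_{\mathbb R^3}+q^{-4}\|w\|_{H^2(\mathbb R^3)}
\end{equation}
for every affine subspace $P$.

\emph{Smoothing.} Let $\rho\ge0$ be smooth, of unit mass, and supported in a ball with respect to
which $D$ is star-shaped. As in \cite{CM}, we average pullbacks by the homotheties
$\Phi_{\by,t}(\bx):=(1-t)\bx+t\by$, which map $D$ into itself. For $0<t\le1/2$ and a $k$-form
$v\in L^2(D)$, extended by zero, let
\begin{align*}
M_tv(\bx)&:=(1-t)^k\int\rho(\by)\,v(\Phi_{\by,t}(\bx))\,d\by,
\\
N_tv(\bx)&:=(1-t)^{k-1}\int\rho(\by)\,(\by-\bx)\lrcorner\,v(\Phi_{\by,t}(\bx))\,d\by,
\end{align*}
where $\lrcorner$ is the contraction. These forms are smooth in $(\bx,t)$. Since $M_t$ is a
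mollification followed by a dilation, $\|M_tv\|_{H^j(\mathbb R^3)}\lesssim t^{-j}\|v\|_D$ for
$j=0,2$. By \eqref{eq_I} and \eqref{eq_trace},
\begin{equation}
\label{eq_IM}
\|IM_tv\|_D\lesssim(1+(tq^2)^{-2})\|v\|_D .
\end{equation}
If $dv\in L^2(D)$, then on $\overline D$ we have
\begin{equation}
\label{eq_cartan}
dM_tv=M_tdv,\qquad\partial_tM_tv=dN_tv+N_tdv .
\end{equation}
For smooth $v$, these are the naturality of $d$ and Cartan's formula. The general case follows by
density.

\emph{Action on discrete forms.} Let $v\in Y^k(D)$. On each hexahedron $Q$, we have
$\|v\|_{H^2(Q)}\lesssim q^4\|v\|_Q$ by \eqref{eq_inverse}. Stein's extension operator \cite{Stein}
is bounded in $L^2$ and in $H^2$, so \eqref{eq_trace} shows that the extension $v_Q$ of $v|_Q$
satisfies $q^{\dim P-3}\|v_Q\|_P\lesssim\|v\|_Q$ for every $P$. Since $|v|\le\sum_Q|v_Q|$,
Minkowski's inequality gives, for each cell $\sigma$,
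\[
\|N_tv\|_\sigma\lesssim\sum_Q\int\rho(\by)\|v_Q\|_{\Phi_{\by,t}(\sigma)}\,d\by
\lesssim q^{3-\dim\sigma}\|v\|_D .
\]
Thus $\|IN_tv\|_D\lesssim\|v\|_D$ uniformly in $t$. The same applies to $dv$, so
\eqref{eq_cartan} and \eqref{eq_inverse} yield
\[
\|\partial_tIM_tv\|_D\le\|dIN_tv\|_D+\|IN_tdv\|_D\le C_0q^2\|v\|_D,\qquad 1\le C_0\lesssim1.
\]
Let $\bx$ be in the relative interior of a cell $\sigma$. For small $t$, the points
$\Phi_{\by,t}(\bx)$ lie in hexahedra containing $\sigma$, and $v$ has the same trace on $\sigma$
from all of them. Hence $\tr_\sigma M_tv\to\tr_\sigma v$ pointwise and boundedly as $t\to0$, and
$IM_tv\to v$ by \eqref{eq_I}. Integrating up to $\tau:=(2C_0q^2)^{-1}$, we obtain
$\|IM_\tau v-v\|_D\le\frac12\|v\|_D$.

\emph{Conclusion.} The restriction of $IM_\tau$ to $Y^k(D)$ therefore has an inverse of norm at
most $2$, which commutes with $d$. By \eqref{eq_IM} and \eqref{eq_cartan}, the operators
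$\Pi^k:=(IM_\tau|_{Y^k(D)})^{-1}IM_\tau$ have the required properties. Since $D$ is Lipschitz and
contractible, each $\bu\in Y^1(D)$ can be written as $\bu=\grad s+\bphi$ with $s\in H^1(D)$ and
$\|\bphi\|_D\lesssim\|\curl\bu\|_D$, see \cite{AFW}. Then $\bu=\grad\Pi^0s+\Pi^1\bphi$, which proves
\eqref{eq_poincare}.
\end{proof}

\subsection{Stable discrete minimization}

The fields that we need to approximate are discontinuous, so we combine the projections with an
averaging operator. For scalar functions, such operators are studied in \cite{BuE}.

\begin{lemma}[Averaging]
\label{lem_av}
Let $D$ be a reference patch, $k\in\{1,2\}$ and $0<\delta\le q^{-2}$. Let $\ell$ be a profile with
$\|\ell\|+\delta\|\ell'\|\lesssim\delta^{1/2}$. For each $v\in Y^k_{\rm b}(D)$ there is
$\widetilde v\in Y^k(D;\ell)$ with
\[
\|\widetilde v-v\|_D+\delta\|d_h(\widetilde v-v)\|_D\lesssim\delta^{1/2}\sum_G\|\jmp{\tr_Gv}\|_G,
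\]
where $G$ runs over the faces of hexahedra that are interior to $D$.
\end{lemma}

\begin{proof}
For $w\in\CP_q$ on $(0,1)$, let $\pi w:=w-w(0)\ell-w(1)\ell(1-\cdot)$. This function vanishes at
both endpoints, and $\|\pi w\|+\delta\|(\pi w)'\|\lesssim\|w\|$ because
$|w(0)|+|w(1)|\lesssim q\|w\|\le\delta^{-1/2}\|w\|$.

Let $\sigma$ be a cell of a hexahedron $Q$, and let $w$ be the trace on $\sigma$ of a form
\eqref{eq_Y}. In the coordinates of the cube, we define a form $T_{\sigma,Q}w$ on $Q$ as follows.
In the coefficient of $d\xi^\alpha$, apply $\pi$ in each variable $\xi_i$ along $\sigma$ for which
$\alpha_i=0$. Then multiply by $\ell(\xi_i)$ for each $i$ such that $\xi_i=0$ on $\sigma$, and by
$\ell(1-\xi_i)$ for each $i$ such that $\xi_i=1$ on $\sigma$. As $d$ differentiates this
coefficient only in the variables with $\alpha_i=0$, we have
\begin{equation}
\label{eq_T}
\|T_{\sigma,Q}w\|_Q+\delta\|dT_{\sigma,Q}w\|_Q\lesssim\delta^{(3-\dim\sigma)/2}\|w\|_\sigma .
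\end{equation}
The trace of $T_{\sigma,Q}w$ on a face $G$ of $Q$ vanishes if $\sigma\not\subset G$, and otherwise
depends only on $\sigma$, $G$ and $w$. Expanding the definition of $\pi$ in each variable shows
that $v|_Q=\sum_{\sigma\subset Q}T_{\sigma,Q}\tr_\sigma(v|_Q)$.

Choose a hexahedron $Q_\sigma\supset\sigma$ of $D$ for each cell, and set
$\widetilde v|_Q:=\sum_{\sigma\subset Q}T_{\sigma,Q}\tr_\sigma(v|_{Q_\sigma})$. The traces of
$\widetilde v$ are single-valued, so $\widetilde v\in Y^k(D;\ell)$. For $\sigma\ne Q$, we join $Q$
to $Q_\sigma$ through faces containing $\sigma$ and use \eqref{eq_inverse} on these faces:
\[
\|\tr_\sigma(v|_{Q_\sigma})-\tr_\sigma(v|_Q)\|_\sigma\lesssim q^{2-\dim\sigma}\sum_G\|\jmp{\tr_Gv}\|_G .
\]
The claim follows from \eqref{eq_T} and $q\le\delta^{-1/2}$.
\end{proof}

We can now prove the key result of this section.

\begin{theorem}[Stable minimization with an arbitrary weight]
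\label{thm_min}
Let $D$ be a patch, $\kappa>0$ and $\ff,\bg\in\BCP_{q-2}(\CT_h)$. For each $\BH\in\BH(\ccurl,D)$
there is $\BH_q\in\BY(D,\kappa)$ such that
\[
\|\BH_q-\bg\|_D+\frac{h_D}{\kappa}\|\curl\BH_q-\ff\|_D
\lesssim
\|\BH-\bg\|_D+\frac{h_D}{\kappa}\|\curl\BH-\ff\|_D .
\]
\end{theorem}

\begin{proof}
Viewing $\BH$ and $\bg$ as $1$-forms and $\ff$ as a $2$-form, we may assume that $D$ is a reference
patch. Let $A:=\|\BH-\bg\|_D$, $B:=\|\curl\BH-\ff\|_D$ and $\delta:=\min(q^{-2},\kappa^{-1})$. For
vector and scalar test functions in $H^1_0(D)$, we have
\[
(\ff,\bv)-(\bg,\curl\bv)=(\ff-\curl\BH,\bv)+(\BH-\bg,\curl\bv),
\qquad
(\ff,\grad v)=(\ff-\curl\BH,\grad v).
\]
We integrate the left-hand sides by parts on each element and apply Lemma \ref{lem_bubble} with
$m=q$ and $r_h=r$. With sums over the mesh faces interior to $D$, this gives
\begin{equation}
\label{eq_jumps}
\delta\|\ff-\grad_h\times\bg\|_D+\delta^{1/2}\sum_F\|\jmp{\bg}\times\bn\|_F\lesssim A+\delta B,
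\qquad
\delta^{1/2}\sum_F\|\jmp{\ff}\cdot\bn\|_F\lesssim B .
\end{equation}
Let $\ell:=\ell_\kappa$ if $\kappa>q^2$, and $\ell:=I^0\ell_{q^2}\in\CP_q$ otherwise. In both cases
$\ell$ is admissible in Lemma \ref{lem_av} (use \eqref{eq_1d} in the second). By that lemma,
\eqref{eq_inclusion} and \eqref{eq_jumps}, there are $\widetilde\bg\in Y^1(D;\ell)$ and
$\widetilde\ff\in Y^2(D;\ell)$ with
\[
\|\widetilde\bg-\bg\|_D+\delta\|\curl\widetilde\bg-\ff\|_D\lesssim A+\delta B,
\qquad
\|\widetilde\ff-\ff\|_D\lesssim B .
\]
If $\kappa>q^2$, then $\delta=1/\kappa$, and we take $\BH_q:=\widetilde\bg$. Otherwise
$Y^k(D;\ell)=Y^k(D)$, and we take $\BH_q:=\Pi^1\BH$. Then
\[
\BH_q-\bg=\Pi^1(\BH-\widetilde\bg)+(\widetilde\bg-\bg),
\qquad
\curl\BH_q-\ff=\Pi^2(\curl\BH-\widetilde\ff)+(\widetilde\ff-\ff).
\]
By Lemma \ref{lem_proj}, the first field has norm $\lesssim A+\delta B\le A+B/\kappa$, and the
second has norm $\lesssim B$.
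\end{proof}

\section{A posteriori error estimates}
\label{sec_apost}

\subsection{Numerical scheme and data oscillation}

Let $\BE_h\in\BX_h$ satisfy $b(\BE_h,\bv_h)=i\omega(\BJ,\bv_h)$ for all $\bv_h\in\BX_h$. It need not
be unique. We set $\be:=\BE-\BE_h$ and $R:=b(\be,\cdot)$, so that $R$ vanishes on $\BX_h$.

Fix an integer $m\ge\max(p,2)$ and let $q:=m+2$. The default choice is $m=\max(p,2)$, but no
constant depends on $m$. Let $\BJ_h\in\BCP_m(\CT_h)$ be such that $\BJ-\BJ_h$ is orthogonal to
$\BW_h^0$, for instance the $L^2$ projection of $\BJ$. We define
\[
\ff:=i\omega\BJ_h+\omega^2\ee\BE_h,\qquad\bg:=\cc\curl\BE_h,\qquad
R_h(\bv):=(\ff,\bv)-(\bg,\curl\bv).
\]
Then $\ff,\bg\in\BCP_{q-2}(\CT_h)$, $R-R_h=i\omega(\BJ-\BJ_h,\cdot)$, and $R_h$ vanishes on $\BW_h^0$.
The data oscillation is
\[
\osc_D:=\|R-R_h\|_{*,D}\le\|\BJ-\BJ_h\|_{\ee_{\rm r}^{-1},D}.
\]
For piecewise smooth $\BJ$ and the $L^2$ projection, it is of order $h^{m+1}$.

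\subsection{Error estimators}

For $\BH\in\BH(\ccurl,D)$, let
\[
\CE_D(\BH)^2:=\|\BH-\bg\|^2_{\cc_{\rm r}^{-1},D}+\omega^{-2}\|\curl\BH-\ff\|^2_{\ee_{\rm r}^{-1},D}.
\]
For real coefficients, this is the functional used in \cite{CF}. We evaluate it at a field built in
three steps.

First, for each vertex $\ba$, let $\kappa_\ba:=\omega h_{D_\ba}/c_{D_\ba}$, and let $\BZ_\ba$ be the
lowest-order Raviart--Thomas subspace of $\BH_0(\ddiv,D_\ba)$ on the tetrahedra of $D_\ba$. We set
\begin{equation}
\label{eq_Ha}
\BH_\ba:=\operatorname*{arg\,min}\left\{\CE_{D_\ba}(\BH):\
\BH\in\BY(D_\ba,\kappa_\ba),\ (\BH-\bg,\by)=0\ \ \forall\by\in\BZ_\ba\right\}.
\end{equation}
There is one constraint for each mesh face interior to $D_\ba$, and Lemma \ref{lem_local} below
shows that they can be satisfied. Second, for each edge $[\ba,\bb]$, let
$s_{\ba\bb}=-s_{\bb\ba}\in Y^0(D_{\ba\bb})$ be the function with zero mean that minimizes
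$\|\BH_\bb-\BH_\ba-\grad s\|_{D_{\ba\bb}}$. Third, we set
\begin{equation}
\label{eq_Hh}
\BH_h:=\sum_{\ba}\psi_\ba\BH_\ba+\sum_{[\ba,\bb]}s_{\ba\bb}(\psi_\ba\grad\psi_\bb-\psi_\bb\grad\psi_\ba),
\end{equation}
with sums over all vertices and edges, including those on $\partial\Omega$. Each term has zero
tangential trace on the part of the boundary of its patch that lies in $\Omega$, so
$\BH_h\in\BH(\ccurl,\Omega)$. The estimator is
\[
\eta_K:=\CE_K(\BH_h),\qquad\eta^2:=\sum_{K\in\CT_h}\eta_K^2 .
\]

When $\BJ\in\BH(\ddiv,\Omega)$, we also consider the explicit estimator of \cite{CFV}. Up to factors
$\sim1$, it reads
\begin{align*}
\eta_K^{\rm res}:={}&\varepsilon_{\tK,\min}^{-1/2}\left(\frac{h_K}{p}\|\div(\BJ-i\omega\ee\BE_h)\|_K
+\omega\sqrt{\frac{h_K}{p}}\|\jmp{\ee\BE_h}\cdot\bn\|_{\partial K\setminus\partial\Omega}\right)
\\
&+\chi_{\tK,\min}^{-1/2}\left(\frac{h_K}{p}\|i\omega\BJ+\omega^2\ee\BE_h-\curl\bg\|_K
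+\sqrt{\frac{h_K}{p}}\|\jmp{\bg}\times\bn\|_{\partial K\setminus\partial\Omega}\right).
\end{align*}

\subsection{Reliability}

We start with the classical identity behind equilibration \cite{PS}.

\begin{lemma}[Prager--Synge]
\label{lem_PS}
If $D$ is $\Omega$ or a patch, then $\|R_h\|_{*,D}=\min_{\BH\in\BH(\ccurl,D)}\CE_D(\BH)$.
\end{lemma}

\begin{proof}
For $\bv\in\BH_0(\ccurl,D)$, we have $R_h(\bv)=(\ff-\curl\BH,\bv)+(\BH-\bg,\curl\bv)$, so that
$\|R_h\|_{*,D}\le\CE_D(\BH)$. Let $\bw\in\BH_0(\ccurl,D)$ be the Riesz representative of $R_h$ for the
energy inner product. Then $\BH:=\bg+\cc_{\rm r}\curl\bw$ satisfies
$\curl\BH=\ff-\omega^2\ee_{\rm r}\bw$, and $\CE_D(\BH)=\en{\bw}_D=\|R_h\|_{*,D}$.
\end{proof}

The passage from the residual to the error is the duality argument of \cite{CF,CFV}. We keep track of
the constants for complex coefficients.

\begin{theorem}[Reliability]
\label{thm_rel}
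We have
\[
\en{\BE-\BE_h}_\Omega\le(1+3\gba)(\eta+\osc_\Omega).
\]
If $\ee$ is real, the factor $1+3\gba$ can be replaced by $(1+\sqrt2\gba+2\gba^2)^{1/2}$.
\end{theorem}

\begin{proof}
Let $\varrho:=\|R\|_{*,\Omega}$. By Lemma \ref{lem_PS}, $\varrho\le\eta+\osc_\Omega$. The
Lax--Milgram lemma on $\bs N$ gives $\be=\bu+\bthe$ with $\bu\in\bs N$ and $\bthe\in\bs N^\ee$. For all
$\bv_h\in\BX_h$, we have
\[
\omega^2\|\bu\|_\ee^2=-\Re R(\bu),
\qquad
\omega\|\bthe\|_\ee^2=\omega\Re(\be,\ee\bthe)=\Re R(\be^\star(\bthe)-\bv_h).
\]
Hence $\omega\|\bu\|_\ee\le\varrho$ and $\omega\|\bthe\|_\ee\le\gba\varrho$. Let
$z:=\omega^2\Re(\ee_{\rm r}\bu,\bthe)$, so that $|z|\le\gba\varrho^2$, and $z=0$ if $\ee$ is real. Since
$(\ee\bthe,\bu)=0$ and $\ee$ is symmetric, $\omega^2\Re(\ee\bu,\bthe)=2z$. With
$X:=\en{\bthe-\bu}_\Omega$, it follows that
\[
\Re R(\bthe-\bu)=\|\curl\be\|_\cc^2+\omega^2\|\bu\|_\ee^2-\omega^2\|\bthe\|_\ee^2-2z
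=X^2-2\omega^2\|\bthe\|_\ee^2 .
\]
Thus $X^2\le\varrho X+2\gba^2\varrho^2$. This gives first $X\le(1+\sqrt2\gba)\varrho$, and then
$X^2\le(1+\sqrt2\gba+2\gba^2)\varrho^2$. We conclude since $\en{\be}_\Omega^2=X^2+4z$ and $4+\sqrt2\le6$.
\end{proof}

\subsection{Efficiency}

We first bound the local solutions, and then the cost of gluing them.

\begin{lemma}[Local problems]
\label{lem_local}
Problem \eqref{eq_Ha} has a unique solution, and $\CE_{D_\ba}(\BH_\ba)\lesssim\|R_h\|_{*,D_\ba}$.
\end{lemma}

\begin{proof}
Let $D:=D_\ba$. By the definition of $\kappa_\ba$,
\begin{equation}
\label{eq_equiv}
\chi_{D,\min}^{1/2}\,\CE_D(\BH)\sim\|\BH-\bg\|_D+\frac{h_D}{\kappa_\ba}\|\curl\BH-\ff\|_D .
\end{equation}
Lemma \ref{lem_PS} and Theorem \ref{thm_min} thus provide $\BH\in\BY(D,\kappa_\ba)$ with
$\CE_D(\BH)\lesssim\|R_h\|_{*,D}$. Let $A:=\|\BH-\bg\|_D$ and $B:=\|\curl\BH-\ff\|_D$. As $\CE_D^2$ is
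strictly convex, it suffices to enforce the constraints by a correction in $Y^1(D)$ whose norm is
$\lesssim A$ and whose curl has norm $\lesssim B$.

We use that the lowest-order complex with zero boundary traces on the tetrahedra of $D$ is exact
\cite{AFW}. On their ranges, the curl and the divergence have right inverses of norm $\lesssim h_D$, as
one sees by mapping to the reference patch.

Let $\by_0$ be the $L^2$ projection of $\bg-\BH$ onto the divergence-free subspace of $\BZ_\ba$. Then
$\by_0=\curl\bz$ with $\bz\in\BW_h^0\cap\BH_0(\ccurl,D)$ and $\|\bz\|\lesssim h_D\|\by_0\|$. Since
$R_h(\bz)=0$,
\[
\|\by_0\|^2=(\bg-\BH,\curl\bz)=(\ff-\curl\BH,\bz),
\qquad\text{so that}\qquad
\|\by_0\|\lesssim\min(A,h_DB).
\]
On an element $K$ with vertices $\bx_n$, the four cubic fields $(\prod_{i\ne l}\lambda_i)\grad\lambda_l$
lie in $\BH_0(\ccurl,K)$, and hence in $Y^1(D)$ because $q\ge4$. Their moments against the
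Raviart--Thomas basis $\bx-\bx_n$ form the invertible matrix $|K|(1-7\delta_{ln})/840$. So there is a
combination $\bw$ of these fields with $(\bw,\by)=(\by_0,\by)$ for all $\by\in\BZ_\ba$, and
$\|\bw\|+h_D\|\curl\bw\|\lesssim\|\by_0\|$.

The functional $\by\mapsto(\bg-\BH-\by_0,\by)$ vanishes on the divergence-free subspace of $\BZ_\ba$. It
therefore equals $-(r,\div\by)$ for a piecewise constant $r$ with $\|r\|\lesssim h_DA$. Let $s$ be the
combination of the quartic element bubbles that has the same element means as $r$. Then
$\grad s\in Y^1(D)$, $\|\grad s\|\lesssim A$, and $(\grad s,\by)=-(r,\div\by)$ on $\BZ_\ba$. The required
correction is $\bw+\grad s$.
\end{proof}

\begin{lemma}[Gluing]
\label{lem_glue}
For all $K\in\CT_h$, we have $\eta_K\lesssim\sum_\ba\CE_{D_\ba}(\BH_\ba)$, where $\ba$ runs over the
vertices of $K$.
\end{lemma}

\begin{proof}
All indices below run over the vertices of $K$. Let
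\[
A:=\sum_\ba\|\BH_\ba-\bg\|_{D_\ba},\qquad B:=\sum_\ba\|\curl\BH_\ba-\ff\|_{D_\ba},\qquad
\kappa:=\frac{\omega h_K}{c_\tK}\sim\kappa_\ba .
\]
By \eqref{eq_equiv} and its analogue on $K$, it suffices to show that
\begin{equation}
\label{eq_goal}
\|\BH_h-\bg\|_K\lesssim A,\qquad\|\curl\BH_h-\ff\|_K\lesssim B+\kappa A/h_K .
\end{equation}
Set $\bphi_{\ba\bb}:=\BH_\bb-\BH_\ba-\grad s_{\ba\bb}$, with $s_{\ba\ba}:=0$, and
$S:=\sum_{\ba\ne\bb}\|\bphi_{\ba\bb}\|_{D_{\ba\bb}}$. As $\grad s_{\ba\bb}$ is an orthogonal projection of
$\BH_\bb-\BH_\ba$, we have $\|\grad s_{\ba\bb}\|_{D_{\ba\bb}}+S\lesssim A$. We also have
\begin{equation}
\label{eq_S}
S\lesssim h_KB+\kappa A .
\end{equation}
Indeed, if $\kappa_\ba>q^2$ for some $\ba$, then $\kappa\gtrsim1$. Otherwise
$\BH_\bb-\BH_\ba\in Y^1(D_{\ba\bb})$ for all pairs, and \eqref{eq_poincare} gives $S\lesssim h_KB$.

Next we bound the mean $\overline s_{\ba\bb}^{K}$ of $s_{\ba\bb}$ over $K$. Let $F$ be a face shared by two
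elements $K_\pm$ of $D_{\ba\bb}$, and let $\by_F\in\BZ_\ba\cap\BZ_\bb$ be the Raviart--Thomas basis function
with unit flux through $F$. The constraints in \eqref{eq_Ha} give $(\BH_\bb-\BH_\ba,\by_F)=0$, whence
\[
|\overline s_{\ba\bb}^{K_+}-\overline s_{\ba\bb}^{K_-}|=|(\grad s_{\ba\bb},\by_F)|=|(\bphi_{\ba\bb},\by_F)|
\lesssim h_K^{-1/2}S .
\]
The elements of $D_{\ba\bb}$ are connected through such faces, and $s_{\ba\bb}$ has zero mean. Therefore
\begin{equation}
\label{eq_mean}
\|\overline s_{\ba\bb}^{K}\|_K\lesssim h_KS .
\end{equation}
The Poincar\'e inequality on $K$ now gives $\|s_{\ba\bb}\|_K\lesssim h_KA$. Since
$\BH_h=\sum_\ba\psi_\ba\BH_\ba+\sum_{\ba,\bb}s_{\ba\bb}\psi_\ba\grad\psi_\bb$ and $\sum_\ba\psi_\ba=1$ on $K$,
the first bound in \eqref{eq_goal} follows.

For the second, we use $\sum_\bb\grad\psi_\bb=\bs0$ to write
$\sum_\bb\grad\psi_\bb\times\BH_\bb=\sum_{\ba,\bb}\psi_\ba\grad\psi_\bb\times(\BH_\bb-\BH_\ba)$. Hence
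\[
\curl\BH_h-\ff=\sum_\ba\psi_\ba(\curl\BH_\ba-\ff)
+\sum_{\ba,\bb}\psi_\ba\grad\psi_\bb\times\bphi_{\ba\bb}
+\sum_{\ba,\bb}s_{\ba\bb}\grad\psi_\ba\times\grad\psi_\bb .
\]
Fix a vertex $\bc$ of $K$. For the same reason, the last sum is unchanged if $s_{\ba\bb}$ is replaced by
$t_{\ba\bb}:=s_{\ba\bb}+s_{\bb\bc}+s_{\bc\ba}$. We have
$\grad t_{\ba\bb}=-(\bphi_{\ba\bb}+\bphi_{\bb\bc}+\bphi_{\bc\ba})$, so \eqref{eq_mean} and the Poincar\'e
inequality give $\|t_{\ba\bb}\|_K\lesssim h_KS$. Thus $\|\curl\BH_h-\ff\|_K\lesssim B+S/h_K$, and
\eqref{eq_S} completes the proof.
\end{proof}

Our main result follows from these two lemmas.

\begin{theorem}[Efficiency]
\label{thm_eff}
For all $\omega>0$, $p\ge1$ and $K\in\CT_h$,
\[
\eta_K\lesssim\en{\BE-\BE_h}_\tK+\osc_\tK .
\]
Moreover,
\begin{equation}
\label{eq_dual}
\|R_h\|_{*,\Omega}\le\eta\lesssim\|R_h\|_{*,\Omega}.
\end{equation}
\end{theorem}

\begin{proof}
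Lemmas \ref{lem_local} and \ref{lem_glue} give $\eta_K\lesssim\sum_{\ba}\|R_h\|_{*,D_\ba}$, with a sum
over the vertices of $K$. For these vertices, $\|R_h\|_{*,D_\ba}\le\|R\|_{*,D_\ba}+\osc_\tK$, and
$\|R\|_{*,D_\ba}\lesssim\en{\be}_\tK$ by the Cauchy--Schwarz inequality. This proves the first claim. If
$\bw$ is the Riesz representative of $R_h$ in $\BH_0(\ccurl,\Omega)$, then
$\|R_h\|_{*,D_\ba}\le\en{\bw}_{D_\ba}$. Each element belongs to four vertex patches, so summing gives the
upper bound in \eqref{eq_dual}. The lower bound is Lemma \ref{lem_PS}.
\end{proof}

\begin{remark}[Coercive problem]
The proof of \eqref{eq_dual} uses only that $\ff,\bg\in\BCP_m(\CT_h)$ and that $R_h$ vanishes on
$\BW_h^0$. It thus applies to the operator $\omega^2\ee+\curl\cc\curl$ with real coefficients, once the
sign of $\omega^2\ee\BE_h$ is changed in $\ff$. In that case $\en{\be}_\Omega=\|R\|_{*,\Omega}$, and we
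obtain a guaranteed estimator that is robust in both the perturbation parameter and the degree.
\end{remark}

For the explicit estimator, Lemma \ref{lem_bubble} is all that is needed.

\begin{theorem}[Efficiency of the residual estimator]
\label{thm_res}
Let $\BJ\in\BH(\ddiv,\Omega)$. For all $K\in\CT_h$ and $\BJ_p\in\BCP_p(\CT_h)$,
\[
\eta_K^{\rm res}\lesssim\left(p+\frac{\omega h_K}{pc_\tK}\right)\en{\BE-\BE_h}_\tK
+\frac{h_K}{p}\left(\frac{\omega\|\BJ-\BJ_p\|_\tK}{\chi_{\tK,\min}^{1/2}}
+\frac{\|\grad_h\cdot(\BJ-\BJ_p)\|_\tK}{\varepsilon_{\tK,\min}^{1/2}}\right).
\]
\end{theorem}

\begin{proof}
With $D=\tK$, $m=p$ and $\delta=p^{-2}$, the conclusion of Lemma \ref{lem_bubble} implies
\[
\frac{h_K}{p}\|r\|_K+\sqrt{\frac{h_K}{p}}\sum_F\|j_F\|_F\lesssim pA+\frac{h_K}{p}(B+\|r-r_h\|_\tK).
\]
We apply this first to $\bv\mapsto R(\bv)$. Here $r=i\omega\BJ+\omega^2\ee\BE_h-\grad_h\times\bg$,
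$j_F=\pm\jmp{\bg}\times\bn$, $A\lesssim\chi_{\tK,\min}^{1/2}\en{\be}_\tK$ and
$B\lesssim\omega\varepsilon_{\tK,\min}^{1/2}\en{\be}_\tK$. We then apply it to
\[
v\mapsto(i\omega)^{-1}R(\grad v)=(\BJ-i\omega\ee\BE_h,\grad v)=i\omega(\ee\be,\grad v).
\]
Here $r=-\grad_h\cdot(\BJ-i\omega\ee\BE_h)$, $j_F=\pm i\omega\jmp{\ee\BE_h}\cdot\bn$,
$A\lesssim\varepsilon_{\tK,\min}^{1/2}\en{\be}_\tK$ and $B=0$. In both cases, $r_h$ is obtained by
replacing $\BJ$ with $\BJ_p$.
\end{proof}

The oscillation term is also smaller than that of \cite{CFV}, by a factor $p^{3/2}$.

\section{Sharpness of the estimates}
\label{sec_sharp}

\subsection{The approximation factor}

The experiments in \cite{CFV} suggest that the growth of the reliability constant with $\gba$ is real. We
prove this for $\eta$, on every mesh and at every frequency.

\begin{theorem}[Sharpness of the reliability constant]
\label{thm_sharp_rel}
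For any $\Omega$, $\ee$, $\cc$, $\omega$ and $\BX_h$ as in Section \ref{sec_settings}, there are $m$ and a
nonzero source $\BJ=\BJ_h\in\BCP_m(\CT_h)$ such that $\BE_h=\bs0$ is a Galerkin solution,
$\osc_\Omega=0$, and
\[
\en{\BE-\BE_h}_\Omega\gtrsim(1+\gba)\|R\|_{*,\Omega}\gtrsim(1+\gba)\eta .
\]
\end{theorem}

\begin{proof}
Choose $\bj\in\bs N^\ee$ with $\|\bj\|_{\ee,\Omega}=1$ such that $\be^\star(\bj)$ is at distance at least
$\gba/2$ from $\BX_h$. The functionals $i\omega(\BJ,\cdot)$ with $\BJ\in\bigcup_m\BCP_m(\CT_h)$ separate the
points of the Hilbert space $\BH_0(\ccurl,\Omega)$, so they are dense in its antidual. As $\BX_h$ is
finite-dimensional, those that vanish on $\BX_h$ are dense in the annihilator of $\BX_h$. Hence one of
them, $R=i\omega(\BJ,\cdot)$, vanishes on $\BX_h$ and satisfies $\|R\|_{*,\Omega}=1$ and
$|R(\be^\star(\bj))|\ge\gba/4$. For this source, $\BE_h=\bs0$ is a Galerkin solution and $R=b(\BE,\cdot)$.
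Therefore
\[
1=\|R\|_{*,\Omega}\lesssim\en{\BE}_\Omega,
\qquad
\gba/4\le|b(\BE,\be^\star(\bj))|=\omega|(\BE,\ee\bj)|\lesssim\en{\BE}_\Omega .
\]
The last inequality of the statement follows from \eqref{eq_dual}.
\end{proof}

The first inequality does not involve $\eta$. It shows that every estimator bounded by a constant times
$\|R\|_{*,\Omega}$, for all piecewise polynomial sources, has a reliability constant of order at least
$1+\gba$. The proof gives no bound on the degree $m$ of the source.

\subsection{The residual estimator}

In the two remaining examples, $\ee=(1+i)\bs I$ and $\cc=\bs I$. Then
$\en{\bv}_\Omega^2=\Re b(\bv,\bv)-2\operatorname{Im}b(\bv,\bv)$. The continuous and discrete problems are
thus well posed, and
\begin{equation}
\label{eq_coercive}
\en{\BE-\BE_h}_\Omega\le\sqrt5\,\|R\|_{*,\Omega}.
\end{equation}

\begin{theorem}[Sharpness for the residual estimator]
\label{thm_sharp_res}
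Let $\Omega=K$ be the unit tetrahedron, meshed by one element. For all $p\ge1$ and $\omega>0$, there is a
nonzero $\BJ\in\BCP_p(\CT_h)$ such that
\[
\eta_K^{\rm res}\gtrsim\left(p+\frac{\omega h_K}{pc_K}\right)\en{\BE-\BE_h}_K>0 .
\]
\end{theorem}

\begin{proof}
Write $K=\{x_1,x_2,x_3>0,\ t<1\}$ with $t:=x_1+x_2+x_3$. The Jacobi polynomial
$\varphi(t):=P^{(5,0)}_{p-1}(1-2t)$ is orthogonal to $\CP_{p-2}$ on $(0,1)$ for the weight $t^5$, and
satisfies $\varphi(0)=\binom{p+4}{5}$ and $|\varphi(1)|=1$. Let $\BJ(\bx):=\varphi(t)\bx$.

For $\bv_h\in\BX_h$, the polynomial $\bx\cdot\overline{\bv_h}$ vanishes on the three coordinate planes, to
which $\bx$ is tangent. It is thus a sum of homogeneous polynomials of degrees $n$ with $3\le n\le p+1$.
Each of them contributes a multiple of $\int_0^1\varphi(t)t^{n+2}dt=0$ to $(\BJ,\bv_h)$. Hence
$\BE_h=\bs0$, and $\en{\BE}_K\le\sqrt5\|\BJ\|_K$ by \eqref{eq_coercive}.

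By orthogonality, $1=\int_0^1(t^5\varphi^2)'=5\int_0^1t^4\varphi^2$, so that $\|\BJ\|_K\sim1$. On the other
hand, three applications of the trace inequality in \eqref{eq_inverse} give
\[
p^5\lesssim3\varphi(0)=(\div\BJ)(\bs0)\lesssim p^3\|\div\BJ\|_K .
\]
Thus $\eta_K^{\rm res}\gtrsim p^{-1}(\|\div\BJ\|_K+\omega\|\BJ\|_K)\gtrsim p+\omega/p$, while
$0<\en{\BE}_K\lesssim1$.
\end{proof}

\subsection{The boundary-layer functions}

The reconstruction space must depend on the frequency, as Smears and Vohral\'ik \cite{SV} observed for
scalar reaction--diffusion problems. To see this here, fix a mesh and $\BE_h\in\BX_h$ such that
$\bg=\curl\BE_h\notin\BH(\ccurl,\Omega)$. Define $\ff\in\BX_h$ by $(\ff,\bv_h)=(\bg,\curl\bv_h)$ for all
$\bv_h\in\BX_h$. For every $\omega$, $\BE_h$ is the Galerkin solution for the source
$\BJ=\BJ_h:=(\ff-\omega^2\ee\BE_h)/(i\omega)$. Since $\BH(\ccurl,\Omega)$ is dense in $\BL^2(\Omega)$, Lemma
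\ref{lem_PS} and \eqref{eq_coercive} show that the error tends to zero as $\omega\to\infty$. However, on any
fixed finite-dimensional subspace of $\BH(\ccurl,\Omega)$, the quantity
$\CE_\Omega(\BH)\ge\|\BH-\bg\|_\Omega$ stays bounded away from zero.

\section{Conclusion}
\label{sec_conclusion}

We have constructed an estimator for time-harmonic Maxwell's equations that is equivalent to the dual norm
of the residual, up to data oscillation, uniformly in the frequency, the mesh size and the polynomial
degree. It is locally efficient without any resolution condition, and its reliability constant has the
optimal order $1+\gba$. For the explicit residual estimator, the worst-case efficiency constant is exactly
of order $p+\omega h_K/(pc_\tK)$.

Some questions are not addressed here. We do not compute $\gba$, and the efficiency constants depend on the
local contrast of the coefficients. We have assumed exact integration, although the integrands on the
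hexahedra are rational functions. The size of the constant in \eqref{eq_intro_eff} remains to be measured
numerically.

\begin{thebibliography}{99}

\bibitem{AB} M. Ainsworth and I. Babu\v ska, \emph{Reliable and robust a posteriori error estimation for
singularly perturbed reaction-diffusion problems}, SIAM J. Numer. Anal. \textbf{36} (1999).

\bibitem{AFW} D. N. Arnold, R. S. Falk and R. Winther, \emph{Finite element exterior calculus, homological
techniques, and applications}, Acta Numer. \textbf{15} (2006).

\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem{BPS} D. Braess, V. Pillwein and J. Sch\"oberl, \emph{Equilibrated residual error estimates are
$p$-robust}, Comput. Methods Appl. Mech. Engrg. \textbf{198} (2009).

\bibitem{BuE} E. Burman and A. Ern, \emph{Continuous interior penalty $hp$-finite element methods for
advection and advection-diffusion equations}, Math. Comp. \textbf{76} (2007).

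\bibitem{CF} T. Chaumont-Frelet, \emph{Asymptotically constant-free and polynomial-degree-robust a
posteriori error estimates for time-harmonic Maxwell's equations}, arXiv:2402.17309.

\bibitem{CFEV} T. Chaumont-Frelet, A. Ern and M. Vohral\'ik, \emph{On the derivation of guaranteed and
$p$-robust a posteriori error estimates for the Helmholtz equation}, Numer. Math. \textbf{148} (2021).

\bibitem{CFV} T. Chaumont-Frelet and P. Vega, \emph{Frequency-explicit a posteriori error estimates for
finite element discretizations of Maxwell's equations}, SIAM J. Numer. Anal. \textbf{60} (2022).

\bibitem{CFVo} T. Chaumont-Frelet and M. Vohral\'ik, \emph{$p$-robust equilibrated flux reconstruction in
$H(\mathrm{curl})$ based on local minimizations. Application to a posteriori analysis of the curl-curl
problem}, arXiv:2105.07770.

\bibitem{CW} S. H. Christiansen and R. Winther, \emph{Smoothed projections in finite element exterior
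calculus}, Math. Comp. \textbf{77} (2008).

\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral
operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010).

\bibitem{DS} W. D\"orfler and S. Sauter, \emph{A posteriori error estimation for highly indefinite Helmholtz
problems}, Comput. Methods Appl. Math. \textbf{13} (2013).

\bibitem{Li} Y. Li, \emph{Some $p$-robust a posteriori error estimates based on auxiliary spaces},
arXiv:2511.06603.

\bibitem{MWi} J. M. Melenk and T. P. Wihler, \emph{A posteriori error analysis of $hp$-FEM for singularly
perturbed problems}, arXiv:1408.6037.

\bibitem{MW} J. M. Melenk and B. I. Wohlmuth, \emph{On residual-based a posteriori error estimation in
$hp$-FEM}, Adv. Comput. Math. \textbf{15} (2001).

\bibitem{PS} W. Prager and J. L. Synge, \emph{Approximations in elasticity based on the concept of function
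space}, Quart. Appl. Math. \textbf{5} (1947).

\bibitem{Sc} J. Sch\"oberl, \emph{A posteriori error estimates for Maxwell equations}, Math. Comp.
\textbf{77} (2008).

\bibitem{Schwab} C. Schwab, \emph{$p$- and $hp$-finite element methods}, Oxford University Press, 1998.

\bibitem{SV} I. Smears and M. Vohral\'ik, \emph{Simple and robust equilibrated flux a posteriori estimates
for singularly perturbed reaction--diffusion problems}, arXiv:1812.06678.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions},
Princeton University Press, 1970.

\bibitem{Ve} R. Verf\"urth, \emph{Robust a posteriori error estimators for a singularly perturbed
reaction-diffusion equation}, Numer. Math. \textbf{78} (1998).

\end{thebibliography}

\end{document}
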